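\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\I{{\rm I}}\def\II{{\rm II}}\def\III{{\rm III}}\def\IV{{\rm IV}}
\def\Aut{{\rm Aut}}\def\Pic{{\rm Pic}}\def\MW{{\rm MW}}
\def\Z{{\bf Z}}\def\PP{{\bf P}}\def\OO{{\mathcal O}}
\def\tA{\tilde A}\def\tD{\tilde D}\def\tE{\tilde E}
\def\ul{\underline}

\begin{document}
\title[Coble surfaces]{A short classification of Coble surfaces with finite automorphism group in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Katsura and Kond\=o, of Coble surfaces with finite automorphism group in characteristic $2$, and correct one of the nine groups. We also reprove their theorem on the singularities of the canonical covering. Neither proof depends on the other.
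\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic 2. By a {\it Coble surface} we mean a non-singular rational surface $S$ over $k$ such that $|-K_S|$ is empty and the only member of $|-2K_S|$ is a disjoint union $B=B_1+\cdots+B_n$ of non-singular rational curves, the {\it boundary components}. A square root of the equation $\varphi$ of $B$ defines a purely inseparable double covering $X\to S$, the {\it canonical covering}. The divisor of the 1-form $\eta=d\varphi/\varphi$ is $2A-B$, where $A\ge0$ is the {\it conductrix}.

Katsura and Kond\=o \cite{KK} proved two main theorems on these surfaces. The first describes $X$.

\begin{theorem}\label{main1}
{\rm (1)} If $A=0$, then $X$ has only rational double points, and its minimal resolution is a supersingular $K3$ surface.

{\rm (2)} If $A\neq0$, then $X$ is rational and $A^2=-2$. The isolated singularities, that is, the singular points of the normalization of $X$, are $4-n$ points of type $A_1$.
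\end{theorem}

The second is the classification. The {\it type} of $S$ is the dual graph of its effective irreducible roots. The seven graphs which occur are described in \S\ref{graphs}.

\begin{theorem}\label{main2}
The Coble surfaces with finite automorphism group are those in the following table. In each row the moduli space is irreducible of the given dimension. Each surface is a specialization of classical Enriques surfaces with finite automorphism group of the same type.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
\text{\rm Type}&n&\Aut(S)&\dim\\ \hline
\tE_8&1&\Z/5\Z&0\\
\tE_7+\tA_1^{(1)}&1&\Z/2\Z&1\\
\tE_7+\tA_1^{(2)}&2&\Z/6\Z&0\\
\tE_6+\tA_2&1&\mathfrak S_3&0\\
\tE_6+\tA_2&3&\mathfrak S_3&0\\
\tD_8&1&\Z/2\Z&1\\
{\rm VII}&2&\mathfrak S_5&0\\
{\rm VII}&10&\mathfrak S_5&0\\
{\rm VIII}&4&\mathfrak S_4&0
\end{array}
\]
\end{theorem}

In the third row the arXiv version of \cite[\S6]{KK} has $\Z/2\Z$. The surface is constructed there from the cubics $y^3+xz^2=0$ and $x^3+y^3+xz^2=0$. Both are invariant under $y\mapsto\omega y$, where $\omega$ is a primitive cube root of unity, so there is also an automorphism of order 3.

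The proof of Theorem \ref{main2} in \cite{KK} classifies the conductrices following Ekedahl and Shepherd-Barron \cite{ES}, transfers the case analysis for Enriques surfaces of Katsura, Kond\=o and Martin \cite[Theorem 4.1]{KKM}, and finds the moduli by calculations with plane sextics. We need none of these three steps. We keep Kond\=o's method \cite{Ko1} of passing from one genus 1 fibration to another, but we control it by the integer $n$, which can be read off from every fibration. For $n\geq2$ a parity argument produces a fibration with a section, and such a fibration determines $S$ together with its equation. For $n=1$ we follow the curve of cusps, and the moduli come from one local calculation on a del Pezzo surface of degree 1.

The main external input is the list of extremal rational fibrations of Lang and Ito. Known families of Enriques surfaces are used only for the last sentence of Theorem \ref{main2}. Our proof of Theorem \ref{main1}(2) follows the ideas of \cite{ES} and \cite{KK}. In (1), a count of the zeros of $\eta$ replaces the results of Matsumoto \cite{Ma} and Schr\"oer \cite{Sc} used in \cite{KK}.

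Section \ref{sec2} collects the tools, and Section \ref{sec3} proves Theorem \ref{main1}. Section \ref{sec4} finds the possible surfaces, and Section \ref{sec5} determines their existence, moduli and automorphisms. Section \ref{sec6} treats the specializations.

\section{Preliminaries}\label{sec2}

\subsection{Genus 1 fibrations}
For the following facts see \cite[Chapter 4]{CDL} and \cite{Ito}. A {\it Halphen surface} of index $m\in\{1,2\}$ is a rational surface $H$ with a relatively minimal elliptic or quasi-elliptic fibration given by $|-mK_H|$. If $m=1$, it has a section. If $m=2$, it has exactly one multiple fiber $2F_0$. The normal bundle of $F_0$ has order 2, so $F_0$ is not of type $\I_r$ with $r\ge1$. We write $2\II^*$, $2\I_4^*,\dots$ for double fibers.

The Jacobian of $H$ is a Halphen surface of index 1 with the same types of fibers. Away from the double fiber it is isomorphic to $H$, \'etale locally on the base. Its Mordell--Weil group $\MW$ acts faithfully on $H$ by translations. The fibration is {\it extremal} if $\MW$ is finite, or equivalently if the root lattice $T$ of the fibers has rank 8. Then $\MW=E_8/T\subset T^*/T$, and the class of a section records the components which it meets. A section $P$ other than the zero section $O$ satisfies the height formula
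\begin{equation}\label{height}
2+2P\cdot O=\sum{\rm contr}(P).
\end{equation}
The non-zero contributions which we need are $i(r-i)/r$ for the $i$-th component of $\I_r$, $\frac12$ for $\III$, $\frac23$ for $\IV$, and $1$ or $1+\frac r4$ for a near or far component of $\I_r^*$.

\begin{prop}[Lang \cite{La}, Ito \cite{Ito}]\label{list}
The singular fibers of an extremal rational elliptic surface with a section are
\begin{gather*}
(\II^*),\ (\II^*,\I_1),\ (\III^*,\I_2),\ (\IV^*,\IV),\ (\IV^*,\I_3,\I_1),\ (\I_4^*),\ (\I_1^*,\I_4),\\
(\I_9,\I_1,\I_1,\I_1),\ (\I_8,\III),\ (\I_6,\IV,\I_2),\ (\I_5,\I_5,\I_1,\I_1)\ \text{or}\ (\I_3,\I_3,\I_3,\I_3).
\end{gather*}
A rational quasi-elliptic surface with a section is extremal, and its reducible fibers are
\[
(\II^*),\ (\III^*,\III),\ (\I_4^*),\ (\I_2^*,\III,\III),\ (\I_0^*,\I_0^*),\ (\I_0^*,4\times\III)\ \text{or}\ (8\times\III).
\]
Each elliptic type except $(\I_4^*)$ determines the surface. The surface with $\I_9$ is $y^2+txy+y=x^3$, and the only surface of type $(\III^*,\III)$ is $y^2=x^3+tx$. The extremal surfaces with a fiber $\II^*$, $\I_4^*$ or $\IV^*$ over $u=0$ have the following Weierstrass models in $\PP(1,1,2,3)$, with coordinates $(u:v:x:y)$.
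\[
\begin{array}{llll}
\II^*:&y^2+uxy=x^3+u^5v,&y^2+u^3y=x^3+u^5v,&y^2=x^3+u^5v;\\
\I_4^*:&y^2+uxy=x^3+uvx^2+cu^6,&y^2=x^3+uvx^2+u^5v&(c\neq0);\\
\IV^*:&y^2+uxy+u^2vy=x^3,&y^2+u^2vy=x^3.
\end{array}
\]
\end{prop}

\subsection{Coble surfaces}
By adjunction $B_i^2=-4$ and $K_S^2=-n$. Any other negative curve is a $(-2)$-curve disjoint from $B$, or a $(-1)$-curve $E$ with $E\cdot B=2$.

\begin{prop}[{Dolgachev and Kond\=o \cite[\S9.1]{DK}}]\label{halphen}
Every genus $1$ fibration on $S$ comes from a Halphen surface $H$ by blowing up the singular points of two reduced singular fibers if $H$ has index $1$, and of one if $H$ has index $2$. For $\III$ and $\IV$ one also blows up the singular points of the resulting reduced fiber.
\end{prop}

The blown-up fibers are as follows, where $E$, $E_i$ are $(-1)$-curves and $C$ is a $(-2)$-curve:
\begin{equation}\label{blown}
\begin{array}{ll}
\I_r:\ \sum_{i=1}^r(B_i+2E_i),&\II:\ B_1+2E,\\[2pt]
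\III:\ B_1+B_2+2C+4E,\quad&\IV:\ B_1+B_2+B_3+3B_4+4(E_1+E_2+E_3).
\end{array}
\end{equation}
Thus {\it $\I_r$, $\II$, $\III$, $\IV$ contribute $r$, $1$, $2$, $4$ to $n$}. Conversely every such blow-up is a Coble surface, since the sum of these $(-4)$-curves is a reduced and rigid member of $|-2K_S|$. We call the blown-up fibers and the double fiber {\it marked}; there are always two marked fibers. The index and the fiber types of a fibration on $S$ are those of $H$.

We call $S$ {\it extremal} if all its genus 1 fibrations are extremal. Translations lift from $H$ to $S$, so $S$ is extremal if $\Aut(S)$ is finite.

\subsection{The Coble--Mukai lattice}
Let $L$ be the orthogonal complement of the $B_i$ in $\Lambda=\Pic(S)+\sum\Z\frac12B_i$. Its elements are the classes
\begin{equation}\label{elt}
x=D+\tfrac12\textstyle\sum a_iB_i,\qquad D\in\Pic(S),\quad a_i\in\Z,\quad D\cdot B_i=2a_i.
\end{equation}
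The next lemma is known; see \cite[\S9.2]{DK} and \cite{U}.

\begin{lemma}\label{unimod}
$L$ is even and unimodular of signature $(1,9)$.
\end{lemma}
\begin{proof}
The Picard number of $S$ is $10+n$. We have $x^2=D^2+\sum a_i^2\equiv D^2-K_S\cdot D\equiv0\bmod2$. Since $L$ is primitive in $\Lambda$, its dual is the orthogonal projection of $\Lambda^*$, which consists of the $D\in\Pic(S)$ with all $D\cdot B_i$ even. By (\ref{elt}) this projection is $L$.
\end{proof}

Let $\Delta\subset L$ consist of the $(-2)$-curves and the {\it $(-1)$-roots} $r_E=2E+\frac12(B_i+B_j)$, where $E$ is a $(-1)$-curve meeting $B_i$ and $B_j$, $i\ne j$. These are the effective irreducible roots \cite[\S9.2]{DK}. They have square $-2$, and distinct ones have non-negative product. We regard $\Delta$ as a graph, with these products as the multiplicities of the edges. Let $W$ be the group generated by the reflections in $\Delta$. For $x$ as in (\ref{elt}),
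\begin{equation}\label{parity}
x\cdot r_E=2x\cdot E\equiv a_i+a_j\pmod 2.
\end{equation}

\begin{lemma}\label{fib}
{\rm (1)} Every $x\in L$ in the closed positive cone is $W$-equivalent to a nef class.

{\rm (2)} Taking half the class of a fiber gives a bijection between genus $1$ fibrations on $S$ and primitive nef isotropic vectors $f\in L$.
\end{lemma}
\begin{proof}
(1) If $x\cdot r<0$ for some $r\in\Delta$, the reflection in $r$ lowers the degree of $x$ with respect to an ample class. So we may assume $x\cdot r\ge0$ for all $r\in\Delta$. The only curves left to test are $(-1)$-curves $E$ with $E\cdot B_i=2$. For these $(2E+B_i)^2=0$, and hence $x\cdot E\geq0$.

(2) Let $g$ be primitive, nef and isotropic, and put $D=2g\in\Pic(S)$. By Riemann--Roch there are divisors $D_1\in|D|$ and $D_2\in|K_S+D|$. Then $2D_1$ and $2D_2+B$ are different members of $|2D|$. By the Hodge index theorem the moving part of $|2D|$ is proportional to $g$. It therefore defines a fibration, which has genus 1 because $K_S\cdot g=0$. Let $F$ be a fiber. By (\ref{blown}), $f=F/2$ lies in $L$.

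It remains to see that $f=g$. If there is a section $O$, it meets a boundary component in each marked fiber, and $f\cdot r_O=1$. If the index is 2, the $B_i$ are connected by $(-1)$-curves within one fiber. By (\ref{parity}) the coefficients $a_i$ of $g$ then have the same parity, so $g\in\Pic(S)$. The pull-back of a $(-1)$-curve on $H$ has product 1 with $f$. In both cases $f=g$.
\end{proof}

By (\ref{blown}), the roots lying over a reducible fiber of $H$ form the extended Dynkin diagram of its Kodaira type. The null vector $\delta$ of this diagram is $f$ if the fiber is double or is a blown-up $\III$ or $\IV$, and it is $2f$ otherwise. Conversely, every extended Dynkin subdiagram of $\Delta$ arises in this way, because its null vector is nef and isotropic. In particular:
\begin{equation}\label{double}
\text{a diagram of $(-2)$-curves gives a double fiber if and only if $\delta\notin2L$.}
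\end{equation}
A {\it special $2$-section} of $f$ is a root $R\in\Delta$ with $R\cdot f=1$. Part (3) below is an analogue of a theorem of Cossec \cite{C}; compare \cite[Lemma 3.13]{Ko2}.

\begin{lemma}\label{choice}
{\rm (1)} If $n\ge2$, then $S$ has a fibration of index $1$.

{\rm (2)} If two fibers $\III$ of some fibration are blown up, then $S$ has a fibration whose marked fibers contain one and three boundary components.

{\rm (3)} If $S$ is extremal, then some fibration has a special $2$-section.
\end{lemma}
\begin{proof}
A fibration $f$ exists by Lemmas \ref{unimod} and \ref{fib}. Let $v\in f^\perp$ with $v^2=-2$ or $-4$. It is primitive in the even lattice $f^\perp/\Z f$, so there is $x\in L$ with $x\cdot f=x\cdot v=1$. Then $g=x-\frac12x^2f$ is a primitive isotropic vector in the closed positive cone with $g\cdot v=1$. For some $w\in W$ the vector $wg$ is a fibration.

The parities of the $a_i$ in (\ref{elt}) divide $\{1,\dots,n\}$ into two parts. This partition depends only on the class in $L$, by (\ref{parity}) and because the $B_i$ are connected by $(-1)$-curves. For a fibration it is the partition by the marked fibers. The reflection in a $(-2)$-curve fixes the partition, and by (\ref{parity}) the reflection in $r_E$ transposes $i$ and $j$. So $W$ preserves the sizes of the parts.

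(1) If $f$ has index 2, take for $v$ a $(-1)$-root in the blown-up fiber. Then both parts of $g$ are non-empty.

(2) Take for $v$ the sum of the $(-1)$-roots in the two fibers. Then $a_1+\cdots+a_4$ is odd for $g$.

(3) Take for $v$ a root in a fiber. The real root $wv$ is an integral combination of $\Delta$ whose coefficients all have the same sign \cite[Chapters 1 and 3]{Kac}. Since $wg$ is nef and $wg\cdot wv=1$, one of its terms $R$ has $wg\cdot R=1$.
\end{proof}

\subsection{The seven graphs and Vinberg's criterion}\label{graphs}
By an {\it end} of an extended Dynkin diagram we mean a vertex of multiplicity 1.
\begin{itemize}
\item Types $\tE_8$ and $\tD_8$: the diagram of that name, and one more vertex joined to an end.
\item Type $\tE_7+\tA_1^{(1)}$ (resp.\ $\tE_7+\tA_1^{(2)}$): the disjoint union of $\tE_7$ and $\tA_1$, and a vertex joined to an end of $\tE_7$ and to both vertices (resp.\ one vertex) of $\tA_1$.
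\item Type $\tE_6+\tA_2$: the disjoint union of $\tE_6$ and $\tA_2$, and three vertices $R_i$, where $R_i$ is joined simply to the $i$-th end of $\tE_6$ and doubly to the $i$-th vertex of $\tA_2$.
\item Type VII: vertices $\alpha_i,\beta_i,\sigma_i,\kappa_i$ for $i\in\Z/5\Z$. The simple edges $\alpha_i\alpha_{i+1}$, $\beta_i\beta_{i+2}$, $\sigma_i\alpha_{i\pm2}$, $\sigma_i\beta_{i\pm1}$ form the line graph of the Petersen graph. Each $\kappa_i$ is joined doubly to $\alpha_i,\beta_i,\sigma_i$ and to the other $\kappa_j$. The symmetry group is $\mathfrak S_5$.
\item Type VIII: vertices $c$, $m_{ij}=m_{kl}$, $l_{ij}$, $r_{ij}$, indexed by unordered pairs, where $\{i,j,k,l\}=\{1,2,3,4\}$. The edges $cm_{ij}$, $m_{ij}l_{ij}$, $r_{ij}r_{ik}$ are simple, and the edges $l_{ij}r_{ij}$ are double.
\end{itemize}

\begin{lemma}\label{vinberg}
If $\Delta$ contains one of these graphs $\Gamma$, then $\Delta=\Gamma$ and $S$ is extremal.
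\end{lemma}
\begin{proof}
The graph $\Gamma$ spans $L\otimes{\bf Q}$, and each connected parabolic subdiagram is a component of a parabolic subdiagram of rank 8. This inspection is recorded in \cite{Ko1} and \cite{KKM}. By Vinberg's criterion \cite{V}, the cone $\{x: x\cdot r\ge0\text{ for all }r\in\Gamma\}$ lies in the closed positive cone, and each isotropic ray in it is orthogonal to a parabolic subdiagram of rank 8. A further element of $\Delta$ would be a vector of negative square in this cone.
\end{proof}

\section{Singularities of the canonical covering}\label{sec3}

Locally $X$ is given by $z^2=\varphi$, where $\varphi$ is well defined up to the square of a unit. The direct image of $\OO_X$ is $\OO_S\oplus\omega_S$, so $\omega_X\cong\OO_X$ and ${\rm H}^1(X,\OO_X)=0$. Since $k(X)\subset k(S)^{1/2}$, the surface $X$ is unirational. If the marked fibers of a fibration lie over $t=0,\infty$, then $(t)\equiv B\bmod 2$ by (\ref{blown}). As $\Pic(S)$ has no torsion, $t/\varphi$ is a square, and $\eta=dt/t$.

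The normalization $X'$ is flat over $S$, so it is locally given by $w^2=h$ with $z=b+aw$. Hence $d\varphi=a^2dh$. The zeros of $dh$ correspond to the singular points of $X'$, so they are isolated. Therefore $A=\{a=0\}$, and $\omega_{X'}$ is the pull-back of $\OO_S(-A)$. At a zero $p$ of $dh$ put $\mu_p=\dim k[[x,y]]/(h_x,h_y)$.

As a section of $\Omega^1_S(\log B)$, the form $\eta$ has no zero on $B$. Thus $A\cdot B=A\cdot K_S=0$. The second Chern class of this bundle is $c_2(S)+K_S\cdot B+B^2=12-n$. Twisting by $-2A$ gives
\begin{equation}\label{count}
\textstyle\sum_p\mu_p=12-n+4A^2.
\end{equation}

\begin{proof}[Proof of Theorem {\rm\ref{main1}(2)}]
Suppose $A^2\ge0$. Riemann--Roch gives $D\in|K_S+A|$, and hence a function $g$ with divisor $2D+B-2A$. Then $g\eta$ is a non-zero regular 1-form on a rational surface, which is impossible. Since $A^2$ is even, (\ref{count}) now gives $A^2=-2$ and $\sum\mu_p=4-n\le3$. If $h$ had no term $xy$ at $p$, both partial derivatives would have order at least 2, and $\mu_p\ge4$. So every singular point has type $A_1$ and $\mu_p=1$. The minimal resolution of $X'$ is unirational and has a non-zero effective anticanonical divisor. It is therefore rational.
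\end{proof}

\begin{lemma}\label{local}
Let $z^2=\varphi(x,y)$ be an isolated singularity with $\mu\le11$ which is not a rational double point. Then $\mu=11$. In suitable coordinates and modulo squares, $\varphi=x^3y+\psi$, where $\psi$ has order $5$ and contains the monomial $y^5$.
\end{lemma}
\begin{proof}
Give $x,y$ weights $\alpha,\beta$. If $\varphi_x,\varphi_y$ have weighted orders $d,e$, then $\mu\ge de/\alpha\beta$, and the inequality is strict if their initial forms have a common factor. This is the usual bound for intersection multiplicities, after the substitution $(x^\alpha,y^\beta)$.

We discard the square monomials of $\varphi$. By \cite[\S24]{Li}, the point is a rational double point if $xy$ occurs, if the cubic part is not a cube, or if the cubic part is $x^3$ and $xy^3$ or $y^5$ occurs. So $\varphi$ has order at least 3, and we may assume that its cubic part is $x^3$ or $0$.

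In the first case use the weights $(2,1)$. The initial form of $\varphi$ is $x^3+cxy^4$, whose $y$-derivative vanishes. So $\mu\ge4\cdot6/2=12$, a contradiction.

In the second case the quartic part is $xy\ell^2$ with $\ell$ linear, and $\ell\ne0$ since otherwise $\mu\ge16$. Modulo squares, linear substitutions only rescale $xy$, so we may assume that the quartic part is $x^3y$. For the weights $(4,3)$ the initial form is $x^3y+cy^5$, with derivatives $x^2y$ and $x^3+cy^4$. Hence $\mu\geq11\cdot12/12=11$, strictly if $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main1}(1)}]
Suppose that the point over $p$ is singular but not a rational double point. By (\ref{count}) and Lemma \ref{local}, $n=1$ and $p$ is the only zero of $\eta$.

We claim that no rational curve $C$ of arithmetic genus at most 1 is disjoint from $B$. Let $\nu:\PP^1\to C$ be the normalization of such a curve. Since $\PP^1$ has no regular 1-forms, $\eta$ gives a non-zero section of the line bundle $M=\ker(\nu^*\Omega^1_S\to\Omega^1_{\PP^1})$. As $K_S\cdot C=0$, the degree of $M$ is 2 if $C$ is smooth or nodal. It is 4 if $C$ is cuspidal, because in characteristic 2 the differential of $\nu$ vanishes doubly at the cusp. So $C$ passes through $p$.

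The coefficients of $\eta$ have order 3 at $p$. If $C$ were singular at $p$, the section would have at least 6 zeros, so $C$ is smooth there. If $C$ were tangent to $x=0$, then $x^3y+\psi$ would have order 5 on $C$, and $d\varphi$ would not restrict to zero. So $x$ is a parameter on $C$, and $\varphi_y=x^3+\cdots$ has order 3 on $C$. Then $\deg M=3$. This contradiction proves the claim.

In particular $\Delta$ is empty. By Lemmas \ref{unimod} and \ref{fib} there are fibrations $f,f'$ with $f\cdot f'=1$. Their blown-up fibers satisfy $(B+2E)\cdot(B+2E')=4$, so $E\cap E'=\emptyset$. We may thus assume that $p$ is not on the blown-up fiber of $f$. By the claim, the support $C$ of the fiber through $p$ is a smooth elliptic curve.

If this fiber is simple, then $\eta=dt/t$ does not vanish at $p$. So it is double, and locally $t=u_ih_i^2$, where $u_i$ is a unit and $h_i$ is an equation of $C$. The form $\eta=du_i/u_i$ restricts to a regular 1-form on $C$ with a zero, hence to 0. Thus $u_i|_C=w_i^2$, and the $w_ih_i$ trivialize the conormal bundle of $C$. But this bundle has order 2.

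So $X$ has only rational double points, and its minimal resolution is a $K3$ surface. Being unirational, it is supersingular \cite{Sh}.
\end{proof}

\section{Possible surfaces and their boundary components}\label{sec4}

We begin with two lemmas which hold on every Coble surface.

Let $R$ be the curve of cusps of a quasi-elliptic fibration. On $H$ it is purely inseparable of degree 2 over the base \cite{BM}. So it meets each fiber in a single point, which is a singular point of the fiber, with intersection number 2. Hence $R$ is smooth, and on $S$ it is disjoint from $B$. It is thus a $(-2)$-curve and a special 2-section. It meets the reducible fibers as follows.
\begin{itemize}
\item In every fiber $\III$, whether simple, double or blown up, some $(-2)$-curve meets $R$ exactly once.
\item In a double fiber, $R$ meets one end $e$.
\item In a simple fiber $\I_r^*$, $\III^*$ or $\II^*$, it meets one component of multiplicity 2.
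\end{itemize}
For simple fibers $\I_2^*$, $\I_4^*$ and $\III^*$, some element of $\MW=E_8/T$ reverses the long chain of the diagram. Since $R$ is invariant under translations, it meets the middle component of $\I_2^*$ and $\I_4^*$, and the short arm of $\III^*$.

\begin{lemma}\label{table}
If $S$ has a quasi-elliptic fibration as in the first column, then $R$ and $(-2)$-curves in its fibers form the diagram in the second column. The fibers $\III$ may be simple, double or blown up. In the last two rows the diagram gives a double fiber, and some $(-2)$-curve is a special $2$-section.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|l}
\text{\rm Fibers}&\text{\rm Diagram}&\text{\rm Vertices of multiplicity}>1\\ \hline
(8\times\III)&\tD_4&R\\
(\I_0^*,4\times\III)&\tD_5&c_0,R\\
(2\I_0^*,4\times\III)&\tD_6&c_0,e,R\\
(\I_0^*,\I_0^*)&\tD_6&c_0,R,c_0'\\
(2\I_0^*,\I_0^*)&\tD_7&c_0,e,R,c_0'\\
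(\I_2^*,\III,\III)&\tD_5&c_0,c_1\\
(2\I_2^*,\III,\III)&\tE_7&R,e,c_0,c_1,c_2;\ e'\\
(\I_4^*)&\tE_7&c_0,c_1,c_2,c_3,c_4;\ R\\
(\III^*,\III)&\tE_6&\\
(\II^*)&\tD_8\text{ \rm or }\tE_7&
\end{array}
\]
\end{lemma}
\begin{proof}
Here $c_0,\dots,c_r$ is the chain of components of multiplicity 2 in $\I_r^*$, the ends next to $c_0$ are $e,e'$, and $c_0'$ is the center of the second $\I_0^*$. In the first eight rows the diagram is completed by ends of the fibers $\I_r^*$ and by curves meeting $R$ in different fibers $\III$; in the sixth row its ends are $e,e',R,c_2$.

For $\III^*$, take $R$ and the fiber without its two ends. Each omitted end has product 1 with the null vector, so (\ref{double}) applies.

Label $\II^*$ by multiplicities, as the chain $\theta_1,\dots,\theta_6,\theta_4',\theta_2'$ with $\theta_3'$ attached to $\theta_6$. If $R$ meets $\theta_2$, add $R$ and omit $\theta_2'$ to get $\tD_8$. If $R$ meets $\theta_2'$, add $R$ and omit $\theta_1,\theta_2$ to get $\tE_7$. The special 2-section is $\theta_2'$ or $\theta_2$, respectively. (For Enriques surfaces, compare \cite[Theorem 4.2]{MMV}.)
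\end{proof}

\begin{lemma}\label{E6}
Suppose that a fibration $f$ has a double fiber $\IV^*$ and a fiber with diagram $\tA_2=\{a_1,a_2,a_3\}$. If a special $2$-section $R_1$ has $R_1\cdot a_1=2$, then $S$ is of type $\tE_6+\tA_2$.
\end{lemma}
\begin{proof}
The group $\MW=\Z/3\Z$ rotates the $a_i$. Let $R_i$ be the translate of $R_1$ with $R_i\cdot a_i=2$. For $i\ne j$ the class $R_i-R_j$ lies in $f^\perp$. Its projection to $A_2^*$ has square $-\frac83$. Its projection to $E_6^*$ has square $0$ or $-\frac43$, according as $R_i$ and $R_j$ meet the same end or not. Since $(R_i-R_j)^2$ is an integer, they meet different ends, and $R_i\cdot R_j=0$. Now apply Lemma \ref{vinberg}.
\end{proof}

\begin{theorem}\label{n1}
An extremal Coble surface with $n=1$ is of type $\tE_8$, $\tD_8$, $\tE_7+\tA_1^{(1)}$ or $\tE_6+\tA_2$.
\end{theorem}
\begin{proof}
All roots are $(-2)$-curves, and every fibration has an irreducible singular fiber. So the elliptic fibrations are among
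\begin{equation}\label{four}
(\II^*,\I_1),\quad(\IV^*,\I_3,\I_1),\quad(\I_9,\I_1,\I_1,\I_1),\quad(\I_5,\I_5,\I_1,\I_1).
\end{equation}
A cycle $\tA_r$ in $\Delta$ with $r\ge2$ is therefore a fiber $\I_{r+1}$, which is not double. By (\ref{double}), {\it the sum of such a cycle has even product with every root}. In particular a special 2-section $R$ of $(\IV^*,\I_3,\I_1)$ which meets some component of $\IV^*$ once cannot form a triangle with two components of $\I_3$. It meets one component twice.

Suppose that $S$ has a quasi-elliptic fibration. The diagrams $\tD_5$ and $\tD_7$ do not occur, and $\tD_4,\tD_6,\tD_8,\tE_7$ define quasi-elliptic fibrations. Lemma \ref{table} leads from $8\times\III$ to $\I_0^*$, from $\I_0^*$ to $\I_2^*$, and from $\I_2^*$ or a simple $\I_4^*$ to $\III^*$. Using also its last two rows, we arrive at one of two cases. In the first, a quasi-elliptic fibration has fibers $(2\II^*)$, $(2\I_4^*)$ or $(2\III^*,\III)$, and these form with the curve of cusps the graph of type $\tE_8$, $\tD_8$ or $\tE_7+\tA_1^{(1)}$. In the second, a fibration $(2\IV^*,\I_3,\I_1)$ has a special 2-section, and Lemma \ref{E6} applies.

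Now suppose that all fibrations are elliptic. By (\ref{four}), $\Delta$ has no double edge. Take a fibration with a special 2-section $R$, by Lemma \ref{choice}(3). The first paragraph excludes $(\IV^*,\I_3,\I_1)$. In a fiber $\I_5$ or $\I_9$, the curve $R$ would meet two components and form a cycle with the shorter arc between them. The next component of the fiber would meet this cycle once, which is impossible. So there is a fiber $\II^*$. If it were simple, $R$ would meet $\theta_2$ or $\theta_2'$ and give $\tD_8$ or $\tE_7$, contrary to (\ref{four}). So it is double, and $S$ is of type $\tE_8$.
\end{proof}

\begin{theorem}\label{n2}
An extremal Coble surface with $n\ge2$ is obtained from one of the following Halphen surfaces of index $1$ by blowing up the underlined fibers. The two with a fiber $\II$ are quasi-elliptic. Each entry determines $S$ up to isomorphism.
\[
\begin{array}{ll}
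n=2:&(\II^*,\ul{\II},\ul{\II}),\ \ (\I_9,\I_1,\ul{\I_1},\ul{\I_1}),\ \ (\I_5,\I_5,\ul{\I_1},\ul{\I_1});\\[2pt]
n=3:&(\III^*,\ul{\III},\ul{\II});\\[2pt]
n=4:&(\IV^*,\ul{\I_3},\ul{\I_1});\\[2pt]
n=10:&(\ul{\I_9},\ul{\I_1},\I_1,\I_1),\ \ (\ul{\I_8},\ul{\III}),\ \ (\ul{\I_6},\ul{\IV},\I_2),\ \ (\ul{\I_5},\ul{\I_5},\I_1,\I_1).
\end{array}
\]
\end{theorem}
\begin{proof}
By Proposition \ref{list} and (\ref{blown}),
\begin{equation}\label{force}
\text{a diagram $\tA_3$ or $\tD_5$ forces $n=4$, and a diagram $\tE_6$ forces $n\in\{1,3,4\}$.}
\end{equation}
By Lemma \ref{choice}(1) and (2) we may choose a fibration of index 1 whose marked fibers are not both of type $\III$.

\smallskip
(1) {\bf The elliptic case.} Besides the entries above, the marked pair can be $(\I_6,\I_2)$, $(\IV,\I_2)$, $(\I_5,\I_1)$ or $(\I_3,\I_3)$, with $n=6$ or $8$. In each case there is a section $P\ne O$ of odd order which meets the same component of the second fiber as $O$. Formula (\ref{height}) reads $2=\frac43+\frac23$, $2=\frac65+\frac45$ or $2=3\cdot\frac23$. So $P\cap O=\emptyset$, and $P$ and $O$ meet different components of the first fiber. For $\I_5$ we may assume, on replacing $P$ by $2P$, that these are not adjacent. In the blown-up first fiber they are then joined by a chain $E,B_i,E'$. The roots $r_O,r_E,r_{E'},r_P$ form $\tA_3$, contrary to (\ref{force}).

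\smallskip
(2) {\bf The quasi-elliptic case with $n=3$.} Every quasi-elliptic fibration on $S$ has index 1 and a fiber $\III$. Lemma \ref{table} and (\ref{force}) exclude $(\I_2^*,\III,\III)$ and $(\I_0^*,4\times\III)$. The type $(8\times\III)$ leads to a fibration with $\I_0^*$, so it is excluded too. Only $(\III^*,\III)$ remains.

\smallskip
(3) {\bf The quasi-elliptic case with $n=2$.} Lemma \ref{table} and (\ref{force}) exclude the types $(\III^*,\III)$, $(\I_2^*,\III,\III)$ and $(\I_0^*,4\times\III)$ in index 1. For $(8\times\III)$, $(\I_0^*,\I_0^*)$ and $(\I_4^*)$, formula (\ref{height}) shows that some section $P$ is disjoint from $O$. Then $r_O+r_P$ is a blown-up fiber $\I_2$ of another fibration.

In the first case $O$ and $P$ meet the same component in four of the fibers $\III$. So in the first two cases the diagram $\tD_4$ or $\tD_6$ of Lemma \ref{table} can be chosen disjoint from $O$ and $P$. But no extremal fibration has $\I_2$ together with $\I_0^*$ or $\I_2^*$.

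In the case $(\I_4^*)$ the section $P$ meets a far component. Let $\delta_1$ be the null vector of the diagram $\tE_7$ whose ends miss $O$ and $P$, and let $\delta_2$ be that of the diagram $\tE_7$ with the other two ends. The isotropic vectors $\delta_1$ and $r_O+r_P$ are orthogonal, and both have product 2 with the end which meets $O$. Hence $\delta_1=r_O+r_P\in2L$. Modulo $2L$, the sum $\delta_1+\delta_2$ is the sum of the four ends, and so is the fiber $2f$. Hence $\delta_2\in2L$, and $\delta_2$ is a simple fiber $\III^*$. Its fibration has the section $O$, so it has two irreducible marked fibers. It is therefore of type $(\III^*,\III)$ and index 1, which was excluded. Only $(\II^*)$ remains.

\smallskip
Finally, each Halphen surface in the statement is unique, and so is the choice of marked fibers up to automorphisms. Indeed, the automorphisms of $y^2=x^3+t$ induce all affine maps of the $t$-line, those of $y^2=x^3+tx$ induce all $t\mapsto ct$, and $(t,x)\mapsto(\omega t,\omega^2x)$ rotates the fibers $\I_1$ of $y^2+txy+y=x^3$.
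\end{proof}

\section{Existence and moduli}\label{sec5}

\begin{example}\label{ex1}
{\bf Types $\tE_8$, $\tD_8$ and $\tE_6+\tA_2$.}

Let $S$ be of one of these types with $n=1$. Consider the Halphen surface $H$ with double fiber $2F_0$ of type $\II^*$, $\I_4^*$ or $\IV^*$. It is canonically attached to $S$, since the graph contains only one diagram of this type. A special 2-section gives a $(-1)$-curve $R$ on $H$ through the singular point of $B$.

Contract $R$ to a point $q$. The divisor $F_0+R$ is nef of square 1, so we get a weak del Pezzo surface of degree 1. Let $Z$ be its anticanonical model; $q$ is a smooth point of $Z$. Blowing up the anticanonical base point instead of $q$ gives an extremal fibration with a section and with a fiber of the same type as $F_0$. (In the third case two components of $\I_3$ are disjoint from $R$, and they supply the lattice $A_2$.) So $Z$ is one of the sextics in Proposition \ref{list}.

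The irreducible curve $B\in|-2K_Z|$ has the form
\[
x=\lambda^2v^2+\mu uv+tu^2,\qquad\text{and}\qquad q=(0:1:\lambda^2:\lambda^3),\quad\lambda\neq0.
\]
It satisfies the following condition.
\begin{equation}\label{cond}
\text{$B$ has a double point at $q$ which is not resolved by one blow-up.}
\end{equation}
Put $v=1$ and use the local coordinates $u$ and $Y=y+\lambda^3$. If the equation of $Z$ contains $uxy$, then that of $B$ contains $\lambda^2uY$, and (\ref{cond}) fails. Two cases remain.

(a) $Z$ is $y^2+cu^3y=x^3+buvx^2+u^5v$ with $(b,c)=(0,0)$, $(1,0)$ or $(0,1)$. The linear term of $B$ is $\lambda^4(\mu+b)u$, so $\mu=b$. Then $x^3+bux^2=x^2(\lambda+\sqrt t\,u)^2$ on $B$. With $y'=y+x(\lambda+\sqrt t\,u)$ the curve $B$ becomes $y'^2=cu^3y+u^5$. So (\ref{cond}) holds if and only if $c=0$. We obtain
\begin{equation}\label{Zb}
Z_b:\ y^2=x^3+buvx^2+u^5v,\qquad B:\ x=\lambda^2v^2+buv+tu^2\qquad(b=0,1).
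\end{equation}

(b) $Z$ is $y^2+u^2vy=x^3$. In the same way $\mu=0$. With $Y=uw$, the proper transform of $B$ is $w^2+uw+\lambda^3+\lambda^4t=\lambda^2t^2u^2+t^3u^4$. It has a singular point on $u=0$ if and only if $\lambda t=1$. Rescaling $u$ and $v$, we obtain
\begin{equation}\label{Z6}
Z:\ y^2+u^2vy=x^3,\qquad B:\ x=v^2+u^2.
\end{equation}

Conversely, start with (\ref{Zb}) or (\ref{Z6}), resolve $Z$ and blow up $q$. The curves $B$ and $u^2=0$ give disjoint members of $|-2K_H|$, and $|-K_H|$ does not move because $q$ is not the base point. So $H$ is a Halphen surface of index 2. The exceptional curves over the singular points of $Z$ have rank 8 and miss $B$, so the fiber $B$ is irreducible. Its singular point lies on $R$. Blowing it up gives a Coble surface of type $\tE_8$ for $b=0$, of type $\tD_8$ for $b=1$, and of type $\tE_6+\tA_2$ in case (b), by Lemma \ref{E6}.

We now compute isomorphisms. After a weighted scaling, an automorphism of $Z$ has the form
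\[
(u,v,x,y)\mapsto(\alpha u,\ \beta v+\gamma u,\ x+p_2,\ y+p_1x+p_3),
\]
where $p_i$ is a form of degree $i$ in $u,v$. For $Z_b$, the coefficient of $x$ gives $p_2=0$. The other coefficients determine $p_1,p_3$, and give $\alpha^5\beta=1$ and $b\alpha\beta=b$.

If $b=0$, this group is transitive on the curves $B$, and the stabilizer of $x=v^2$ is $\{\alpha^5=1,\ \beta=1,\ \gamma=0\}$. If $b=1$, then $\alpha=\beta=1$, and the action is $(\lambda,t)\mapsto(\lambda,\,t+\lambda^2\gamma^2+\gamma)$. The orbits are classified by $\lambda\in k^*$, and the stabilizers have order 2.

In case (b), $Z$ has an $A_2$-point on $v=0$, so $\gamma=0$. Comparing coefficients gives $\alpha^2\beta=1$, $p_2=p_1^2$ and $u^2vp_1=p_1^4$. Hence $p_1=p_2=0$, and then $p_3\in\{0,u^2v\}$. The stabilizer of $q$ is thus generated by $y\mapsto y+u^2v$, which interchanges the two curves over the $A_2$-point. The fibers of $H$ are $(2\IV^*,\I_3,\I_1)$, and $\MW$ permutes the three curves $R_i$ transitively. Therefore $\Aut(S)=\Aut(H)\cong\mathfrak S_3$.

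The anticanonical pencil of (\ref{Z6}) has type $\IV$ at $v=0$. So the curve $v=0$ gives a $(-1)$-curve on $H$ through a node of $\I_3$. Blow up $\I_3$ instead of $\I_1$. By Lemma \ref{E6} we get a surface of type $\tE_6+\tA_2$ with $n=3$, and its automorphism group is again $\Aut(H)$. By Theorem \ref{n2} it is the only extremal surface with $n=3$.
\end{example}

\begin{example}\label{ex2}
{\bf Types $\tE_7+\tA_1^{(2)}$ and $\tE_7+\tA_1^{(1)}$.}

Let $S$ be obtained from $y^2=x^3+v$ by blowing up the cusps of the fibers $v=0,1$. This is the entry $(\II^*,\ul\II,\ul\II)$. Lemma \ref{table} gives a fibration with a double fiber $\I_4^*$ or $\III^*$. Its blown-up fiber is reducible, since $n=2$. For reasons of rank the double fiber is $\III^*$, and the blown-up fiber contains the $(-2)$-curve $\theta_1$. So that fiber is of type $\III$. With the special 2-section $\theta_2$ we get the graph $\tE_7+\tA_1^{(2)}$.

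This graph contains only one $\tE_8$. So $\Aut(S)$ is the stabilizer of $\{0,1\}$ in $\Aut(Z_0)$, which acts on the base by $v\mapsto\alpha^{-6}v+\gamma/\alpha$. It is the cyclic group of order 6 generated by $x\mapsto\omega x$ and $(y,v)\mapsto(y+1,v+1)$.

Let $H$ be the Halphen surface $(2\III^*,\III)$ just found. The graph contains only one $\tE_7$, so $\Aut(H)=\Aut(S)$. The fibration of $H$ is given by
\begin{equation}\label{tE7}
t=(v^2+v)/x^2.
\end{equation}
Indeed, the complement in $S$ of $\II^*$ and the section is a blow-up of the affine $(x,y)$-plane, so its units are constant. On this open set both $(t)$ and the difference of the two marked fibers are equal to $B_1+B_2-2R$, where $R=\{x=0\}$ is the curve of cusps.

Blowing up the cusp of a fiber $t=c\in k^*$ of $H$ gives a surface of type $\tE_7+\tA_1^{(1)}$ with $n=1$. Conversely, such a surface comes from a unique Halphen surface $H'$ with fibers $(2\III^*,\III)$. Blowing up the fiber $\III$ of $H'$ gives a surface of type $\tE_7+\tA_1^{(2)}$ with $n=2$. It is extremal and has no fiber $\I_9$ or $\I_5$, so it is $S$ by Theorem \ref{n2}. Thus $H'\cong H$. By (\ref{tE7}), $\Aut(H)$ acts on $t$ through the cube roots of unity. Hence the surfaces of type $\tE_7+\tA_1^{(1)}$ are classified by $c^3\in k^*$, and each has automorphism group $\Z/2\Z$.
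\end{example}

\begin{example}\label{ex3}
{\bf Type VII.}

The use of the quintic del Pezzo surface $V$ here is due to Dolgachev and Kond\=o \cite[\S9.8]{DK}. Its ten lines form the Petersen graph, and $\Aut(V)=\mathfrak S_5$. Label the lines $a_i,b_i$ $(i\in\Z/5\Z)$ so that $a_i$ meets $a_{i\pm1}$ and $b_i$, and $b_i$ meets $b_{i\pm2}$.

Regard $V$ as the blow-up of $\PP^2$ at the coordinate points and $(1:1:1)$. In characteristic 2 the line $x+y+z=0$ contains the three diagonal points of this quadrangle. It also contains $P_\pm=(1:\omega^{\pm1}:\omega^{\mp1})$. The pair $\{P_\pm\}$ is preserved by $\mathfrak S_4\subset{\rm PGL}_3({\bf F}_2)$ and by the standard Cremona involution, hence by $\mathfrak S_5$. So the orbit of the line consists of five smooth rational curves $K_i$ with $K_i^2=1$ and $K_i\cdot K_j=2$, where $K_i$ passes through
\[
P_+,\quad P_-,\quad a_{i+2}\cap a_{i-2},\quad b_{i+1}\cap b_{i-1},\quad a_i\cap b_i
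\]
and meets the ten lines nowhere else.

The pentagons $\sum a_i$ and $\sum b_i$ span an anticanonical pencil. Blowing up the points $a_i\cap b_i$ gives the surface $(\I_5,\I_5,\I_1,\I_1)$ with its five disjoint sections $s_i$. A translation of order 5 descends to $V$, so it fixes $P_\pm$. It acts freely on the smooth locus of each fiber, so $P_\pm$ are the nodes of the fibers $\I_1$.

Blowing up the two fibers $\I_5$ gives a surface $S_{10}$ with $n=10$. It is of type VII: take $\kappa_i=K_i$, and let $\alpha_i,\beta_i,\sigma_i$ be the $(-1)$-roots over the last three points displayed above. Blowing up the two fibers $\I_1$ gives a surface $S_2$ with $n=2$. It is of type VII with $(\alpha_i,\beta_i,\sigma_i,\kappa_i)=(a_i,b_i,K_i,r_{s_i})$.

The Petersen graph has cycles of length $9,8,6,5$, so both surfaces have fibrations with $\I_9$, $\I_8$, $\I_6$ and $\I_5$. Counting boundary components, we see that $S_{10}$ realizes all four entries with $n=10$ in Theorem \ref{n2}, and that $S_2$ realizes both elliptic entries with $n=2$.

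The morphism $S_{10}\to V$ contracts exactly the $(-1)$-curves of the $(-1)$-roots, so $\Aut(S_{10})=\mathfrak S_5$. An automorphism of $S_2$ which fixes all roots descends to $V$ and fixes all lines. So $\Aut(S_2)$ embeds in the symmetry group $\mathfrak S_5$ of the graph. It contains the stabilizer of the pair of pentagons in $\Aut(V)$, a maximal subgroup of order 20. It also contains a translation of order 3 of a fibration with $\I_9$. Hence $\Aut(S_2)=\mathfrak S_5$.
\end{example}

\begin{example}\label{ex4}
{\bf Type VIII.}

Let $\Sigma$ be the minimal resolution of the cone $\PP(1,1,2)$ with coordinates $(u:v:x)$, and let $c$ be its $(-2)$-curve. The four sections
\[
B_i:\ x=\ell_i^2,\qquad \ell_i\in\{0,\ u,\ v,\ u+v\},
\]
add up to a member of $|-2K_\Sigma|$. The curves $B_i$ and $B_j$ are tangent at one point, which lies on the ruling $m_{ij}=m_{kl}$ given by $\ell_i+\ell_j=0$. Blow up each of the six points of contact twice. We get $(-2)$-curves $l_{ij}$ and $(-1)$-curves $e_{ij}$, and the $B_i$ become disjoint $(-4)$-curves. The result is a Coble surface $S$ of type VIII, with $r_{ij}=r_{e_{ij}}$. By Theorem \ref{n2} it is the only extremal surface with $n=4$.

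The contraction $S\to\Sigma$ is determined by the graph. An automorphism which preserves each $B_i$ preserves three rulings, hence all rulings. It fixes four points on a general ruling, so it is trivial. The maps $x\mapsto x+\ell_i^2$ and the action of ${\rm GL}_2({\bf F}_2)$ on $(u,v)$ realize all permutations of the $B_i$. Hence $\Aut(S)=\mathfrak S_4$.
\end{example}

Theorems \ref{n1} and \ref{n2} and these four examples give the following.

\begin{theorem}\label{class}
A Coble surface has finite automorphism group if and only if it is extremal. These surfaces and their groups are those in the table of Theorem {\rm\ref{main2}}. The isomorphism classes of type $\tD_8$, and those of type $\tE_7+\tA_1^{(1)}$, are parametrized by $k^*$. Each other row contains exactly one surface.
\end{theorem}

\section{Specializations of Enriques surfaces}\label{sec6}

As in \cite{KK}, a specialization is obtained by letting the parameter in the construction of a family of Enriques surfaces take an excluded value. We make this precise as follows. On a classical Enriques surface with a genus 1 fibration, call the two double fibers marked. Then an Enriques or Coble surface is determined by the generic fiber and the two marked points of the base. For each $S$ we give such data, defined by an equation or by a derivation depending algebraically on a parameter. The general member is a classical Enriques surface of the type of $S$, and a special member is $S$. An Enriques surface containing one of the graphs of \S\ref{graphs} has no other $(-2)$-curves and has finite automorphism group, by Vinberg's criterion \cite{KKM}.

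\smallskip
(1) {\bf Types $\tE_8$, $\tD_8$, $\tE_7+\tA_1^{(1)}$ and $\tE_7+\tA_1^{(2)}$.}
By Katsura and Sch\"utt \cite[Theorems 1.1 and 1.2]{KS}, for $a,a',d,\varepsilon\in k$ with $(a,d)\ne(0,0)$ and $\varepsilon\ne0$, the equation
\begin{equation}\label{KS}
z^2+az=tw^4+a'tw^2+dw+t^3+\varepsilon^4/t
\end{equation}
defines a quasi-elliptic classical Enriques surface with double fibers over $t=0,\infty$. (Their coordinates are $tw$ and $t^2z$.) The Jacobian is obtained by omitting the terms free of $z$ and $w$ \cite[\S6]{KS}. So the types of the fibers are the same for all $\varepsilon$, including $0$. In our four cases the graph consists of the reducible fibers and the curve of cusps. It thus suffices to bring $H$ to the form (\ref{KS}) with $\varepsilon=0$ and marked fibers over $0,\infty$.

In (\ref{Zb}) we may assume that $B$ is the member $t=0$ of the pencil. With $u=1$, $w=\lambda v$ and $z=y+wx$ we get
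\[
z^2=tx^2+v=tw^4+b\lambda^{-2}tw^2+\lambda^{-1}w+t^3.
\]
In Example \ref{ex2} put $w=(y+v)/x$. Then $x=w^2+t$, and (\ref{tE7}) reads $v^2+v=tw^4+t^3$. Let the blown-up fiber be $t=d^4$, where $d=0$ for type $\tE_7+\tA_1^{(2)}$. Replace $t$ by $t+d^4$ and put $z=v+d^2w^2+dw+d^2t$. This gives $z^2+z=tw^4+dw+t^3$ up to a polynomial of degree at most 1 in $t$, which is removed by adding constants to $w$ and $z$.

\smallskip
(2) {\bf Types $\tE_6+\tA_2$ and VIII.}
By \cite[\S\S7 and 9]{KKM}, for general $a$ the quotients of
\[
\begin{array}{lll}
y^2+xy+t^2y=x^3&\text{by}&D=(t+a)\partial_t+(x+t^2)\partial_x,\\
y^2+txy+ty=x^3+x^2&\text{by}&D=t(at+1)\partial_t+(x+1)\partial_x
\end{array}
\]
are birational to classical Enriques surfaces of type $\tE_6+\tA_2$ and VIII, respectively. Put $(T,U,V)=(t,\,x+t^2,\,y+x^2)$ in the first case, and $(T,U,V)=(t^{-1},\,t^{-2}(x+1),\,t^{-3}y+t^{-4}x^2)$ in the second. Then $DT=T+a$, $DU=U$ and $DV=V$. The invariants are generated by $s=T^2$, $\xi=U/(T+a)$ and $\zeta=V/(T+a)$. With $c=a^2$ they satisfy, respectively,
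\begin{align}
\zeta^2+\xi\zeta&=(s+c)\xi^4+s\xi^2+s^3(s+1)/(s+c),\label{f6}\\
\zeta^2+\xi\zeta&=(s+c)\xi^4+s^4/(s+c).\label{f8}
\end{align}
For general $c$, comparing pole orders shows that there is no local section at $s=c$ or $s=\infty$. So these are the marked points.

For $c=1$, equation (\ref{f6}) is the pencil $x=v^2+s$ on $y^2+vy=x^3$, through $\xi=v$ and $\zeta=y+v^3+sv$. This is the Halphen surface of (\ref{Z6}), with the fiber $\I_1$ marked. For $c=0$, the substitution $(\xi,\zeta)\mapsto(s/\xi,\,s\zeta/\xi^2)$ leads to the same equation, now with the fiber $\I_3$ marked. So both surfaces of type $\tE_6+\tA_2$ occur.

For $c=0$, equation (\ref{f8}) is birational to Example \ref{ex4}, with $u=1$, through
\[
\xi=\frac{x^2+x}{v^3+v},\qquad\zeta=x\xi+v\xi^2,\qquad s=\xi^2+v\xi=\frac{\prod_i(x+\ell_i^2)}{u^2v^2(u+v)^4}.
\]
The zero divisor of $s$ is the blown-up $\I_4$ formed by $B$ and the four curves $e_{ij}$ over $uv=0$. Its polar divisor is divisible by 2. So $s$ is a fibration of that surface with marked fibers over $0,\infty$.

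\smallskip
(3) {\bf Type VII.}
The surface $J:y^2+sxy+y=x^3+x^2+s$ has fibers $\I_5$ over $s=1,\infty$ and fibers $\I_1$ over $s=\omega,\omega^2$. Take its base change by $s=t^2$. By \cite[\S3]{KK0}, the quotient by
\[
D=(t+1)(t+a)(t+b)\partial_t+(1+t^2x)\partial_x,\qquad a+b=ab,\quad a\notin{\bf F}_4,
\]
is birational to a classical Enriques surface of type VII, with double fibers over $s=a^2,b^2$.

At $(a,b)=(1,\infty)$ the derivation $D/b$ becomes $(t+1)^2\partial_t$. The quotient is $J$ with the fibers $\I_5$ marked, which gives $S_{10}$. At $(a,b)=(\omega,\omega^2)$ we have $D(x+t)=t^2(x+t)$, so $D$ is tangent to the section $(x,y)=(t,1)$. Translate this section to the origin. Then $D/(t^3+1)-\partial_t$ is a regular vector field on the generic fiber which vanishes at the origin, so it is zero. The quotient is again $J$, now with the fibers $\I_1$ marked, which gives $S_2$.

\smallskip
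Together with Theorem \ref{class}, this proves Theorem \ref{main2}.

\end{document}
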